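# A pairing for reductive groups and a conjecture of Lusztig

Claude

*Autonomous unpublished manuscript*

**0.1.** In [L6] Lusztig attached to a complex reductive group $H$, possibly disconnected, a matrix which for finite $H$ is the nonabelian Fourier matrix of [L1]. Its entries are weighted sums. His main result [L6, 1.8] says that the matrix has only finitely many distinct rows when $H$ is the reductive centralizer of a unipotent element $u$ of a simply connected almost simple group $\mathcal G$. For a particular "standard" weight, Conjecture 2.2 of [L6] makes three predictions, recalled precisely in 3.1.

- (A) The rows satisfy the same linear relations as the characters of standard unipotent representations of the dual $p$-adic group, restricted to compact elements.
- (B) Some of the rows form a basis in which all rows have nonnegative coordinates.
- (C) In this basis the matrix transforms characters into almost characters.

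We prove the finiteness for every reductive $H$ (1.4), and we show that each of (A), (B), (C) is false in general (4.1). Parts (A) and (B) hold for all $u$ exactly when $\mathcal G$ has type $A_n,B_2,B_3,C_3,D_4,G_2,F_4$ or $E_6$. No other weight function of the kind allowed in [L6] saves (A).

We also correct the definition. We introduce a canonical weight and determine the relations among its rows for every $H$ (1.8). With this weight, (A) is true for all $\mathcal G$ and $u$. Part (B) is true outside an explicit list, and on that list no pairing can satisfy both (A) and (B); see 3.2. When $H^0$ is semisimple we obtain, as for finite groups, a unitary matrix with square $1$ (2.5). We do not prove a corrected form of (C). The case by case analysis of (B) is in the Appendix.

**0.2.** The closest work is that of Aubert, Ciubotaru and Romano. Following Waldspurger and Ciubotaru, they study in [ACR1] the interchange of two commuting elements of $H$, and relate it to an elliptic variant of Lusztig's pairing. In [ACR2] they describe unipotent characters on compact elements by classes of commuting pairs. Our families play the role of those classes, and 3.4(a) is a form of [ACR2, Theorem 1.1], for which we include a short proof. The use of tori, Weyl groups and alcoves to study commuting pairs follows [BFM], where connected groups are treated. The test elements in 4.5 come from [KmL].

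*Notation.* For an algebraic group $G$ we write $G^0$, $G_{der}$, $\mathcal Z_G$ for the identity component, the derived group and the centre. We write $\sigma(a)$ for the trace of $a$ on a representation $\sigma$. References to [L5], [L6] follow the arXiv texts.

## 1. A weight

**1.1.** Let $H$ be a reductive group over $\mathbb C$, let $\Lambda$ be a finite central subgroup, and let $\hat\Lambda$ be its character group. Let $\Sigma$ be the set of semisimple elements of $H$ and $Y$ the set of commuting pairs in $\Sigma$. We set
$$Z(x)=Z_H(x),\quad Z(x,y)=Z(x)\cap Z(y),\quad A(x)=Z(x)/Z^0(x),\quad \bar Z(x)=Z(x)/Z^0(x)\Lambda .$$
For $x,y\in\Sigma$, the set $A_{x,y}=\{z\in H;\ (zxz^{-1},y)\in Y\}$ is a finite union of double cosets $[z]=Z^0(y)zZ^0(x)$, by [L6, 1.2].

A *weight* is a function $w:Y\to\mathbb R$ invariant under $H$-conjugation, under multiplication by $\Lambda\times\Lambda$, and under $(x,y)\mapsto(y,x)$. Let $\mathbf V$ have as basis the pairs $(x,\sigma)$ with $x\in\Sigma$ and $\sigma\in\operatorname{Irr}A(x)$. A weight defines a Hermitian form on $\mathbf V$:
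$$((x,\sigma),(y,\tau))=\frac{1}{|\Lambda/(\Lambda\cap H^0)|\,|\bar Z(x)|\,|\bar Z(y)|}\sum_{[z]\subset A_{x,y}}w(zxz^{-1},y)\,\overline{\tau(zxz^{-1})}\,\sigma(z^{-1}yz).$$
The value does not change if either argument is conjugated by $H$. The (real) *weight functions* $\kappa$ of [L6, 1.3] give the special case $w(zxz^{-1},y)=\kappa(x,y,zH^0)$.

A pair $(x,y)\in Y$ is *adapted* if some maximal torus of $H^0$ is normalized by $x$ and $y$ and contains maximal tori of $Z(x)$ and of $Z(y)$. The *standard weight* of $(x,y)$ is $1/n$, where $n$ is the number of $[z]\subset A_{x,y}\cap H^0$ with $(zxz^{-1},y)$ adapted. It is $0$ if $n=0$.

For $\chi\in\hat\Lambda$ let $\mathbf V^\chi$ be spanned by the $(x,\sigma)$ such that $\Lambda$ acts on $\sigma$ by $\chi$. We set
$$\bar{\mathbf V}^\chi_{\chi'}=\mathbf V^\chi/\{v;\ (v,\mathbf V^{\chi'})=0\}.$$
Let $\mathfrak A^\chi_{\chi'}$ be the set of images $(x,\sigma)_{\chi'}$ of the basis elements of $\mathbf V^\chi$.

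**1.2.** Let $y$ be a semisimple element of a reductive group $H'$. Then $Z_{H'}(y)$ is reductive; let $S$ be a maximal torus of it. We recall from [St] and [L4, §1]:

(a) *Any semisimple element of $yH'^0$ is $H'^0$-conjugate to an element of $yS$, and $Z_{H'^0}(S)$ is a maximal torus of $H'^0$.*

(b) *$Z_{H'^0}(y)$ is connected if $H'^0$ is semisimple and simply connected, or if $y\in H'^0$ and $(H'^0)_{der}$ is simply connected.*

For $s\in S$, the torus $S$ is also maximal in $Z_{H'}(ys)$, since it has the same centralizer there as in $Z_{H'}(y)$.

**1.3.** For $x,x'\in\Sigma$ we write $x\sim x'$ if $Z(x)=Z(x')$ and $x'x^{-1}\in\mathcal Z^0_{Z(x)}$. We show:

(a) *Up to $H^0$-conjugacy there are finitely many $\sim$-classes, and each contains an element of finite order.*

Fix $x_0\in\Sigma$. Let $Q$ be the closure of the group generated by $x_0$ and a maximal torus of $Z(x_0)$; it is diagonalizable. By 1.2(a) it is enough to consider elements $x\in Q$.

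Embed $H$ in some $GL(V)$. Let $R_x$ be the set of characters of $Q$ occurring in $\operatorname{End}(V)$ which are trivial on $x$, and let $Q_x$ be their common kernel. Then $Z(x)$ is the intersection of $H$ with the sum of the corresponding eigenspaces. Hence $Z(x)$ depends only on $R_x$, and $Q_x\subset\mathcal Z_{Z(x)}$. The map $x\mapsto(R_x,xQ_x^0)$ takes finitely many values, and each fibre lies in one $\sim$-class. The fibre through $x$ is open and dense in $xQ_x^0$, so it contains an element of finite order. This proves (a).

**Theorem 1.4.** *Let $H$ be any reductive group. Let $w$ be a weight such that $w(x,y)=w(x',y)$ whenever $x\sim x'$; the standard weight has this property. Then $\mathfrak A^\chi_{\chi'}$ is finite for all $\chi,\chi'\in\hat\Lambda$.*

If $x\sim x'$, then $A_{x,y}=A_{x',y}$, with the same double cosets. For $z$ in this set, $zxz^{-1}\sim zx'z^{-1}$. These two elements have the same image in $A(y)$, because the torus $\mathcal Z^0_{Z(zxz^{-1})}$ commutes with $y$. Thus $(x,\sigma)-(x',\sigma)$ is orthogonal to $\mathbf V$, and finiteness follows from 1.3(a).

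The element $x'x^{-1}$ lies in every maximal torus of $Z(x)$. So $(x,y)$ is adapted if and only if $(x',y)$ is. This gives the assertion on the standard weight and completes the proof.

*Remark.* The statement of [L6, 1.8] allows all weight functions, but some condition is needed. For $H=SL_2$ and $\Lambda=\{\pm1\}$, multiply the standard weight by $\exp(\operatorname{tr}(x)^2\operatorname{tr}(y)^2)$. Then $((x,1),(y,1))$ equals this exponential, which is a kernel of infinite rank.

**1.5.** Let $(x,y)\in Y$ and let $S$ be a maximal torus of $Z(x,y)$. The *family* $[x,y]$ is the set of $H$-conjugates of elements of $xS\times yS$. Using $H^0$-conjugates instead, we get the *$H^0$-family*. As in 1.2, $S$ is a maximal torus of $Z(xs,yt)$ for $s,t\in S$. Hence the families partition $Y$, and so do the $H^0$-families.

By 1.2(a) for the group $Z(x)$, the $H^0$-family of $(x,y)$ depends only on $x$ and the image $a$ of $y$ in $A(x)$. We may therefore write $[x,a]$, and likewise $[b,y]$ for $b\in A(y)$. If $x\sim x'$ then $x'\in xS$. So the set $\Pi$ of families is finite, by 1.3(a).

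The group $\Lambda\times\Lambda$ acts on $\Pi$ by multiplication. We define linear maps $\mathcal F:\mathbb C[\Pi]\to\mathbb C[\Pi]$ and $\mathbf p:\mathbf V\to\mathbb C[\Pi]$ by
$$\mathcal F[x,y]=[y,x],\qquad \mathbf p(x,\sigma)=|A(x)|^{-1}\sum_{a\in A(x)}\sigma(a)[x,a].$$
Since $[x,a]=\sum_\sigma\overline{\sigma(a)}\,\mathbf p(x,\sigma)$, the map $\mathbf p$ is onto.

**1.6.** For $(x,y)\in Y$ and a weight $w$ we set
$$B_{x,y}=\{z\in H^0;\ zxz^{-1}\in xZ^0(y),\ z^{-1}yz\in yZ^0(x)\},\qquad m(x,y)=\sum_{[z]\subset B_{x,y}}w(zxz^{-1},y).$$
The function $m$ has the same three invariance properties as $w$. We call $w$ *balanced* if $m$ is positive and constant on each family.

With $S$ as in 1.5, let
$$N=\{n\in H^0;\ nSn^{-1}=S,\ nxn^{-1}\in xS\Lambda,\ nyn^{-1}\in yS\Lambda\},$$
and let $N'=N\cap Z^0(x)$, $N''=N\cap Z^0(y)$.

If $X\in\operatorname{Lie}N$, then $(\operatorname{Ad}x-1)X\in\operatorname{Lie}S$, so $(\operatorname{Ad}x-1)^2X=0$. Since $x$ is semisimple, it fixes $X$; so does $y$. Hence $N^0$ lies in $Z^0(x,y)$ and normalizes $S$, which forces $N^0=S$. We define the *canonical weight* by
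$$\omega(x,y)=\frac{|N''N'/S|}{|N/S|}.$$
It is independent of $S$, and it is a weight. It satisfies the condition in 1.4, since $x\sim x'$ implies $x'\in xS$.

**Lemma 1.7.** *The canonical weight is balanced.*

Let $N_1=N\cap B_{x,y}$. This is the subgroup of $N$ defined by
$$nxn^{-1}\in xS(\Lambda\cap Z^0(y)),\qquad nyn^{-1}\in yS(\Lambda\cap Z^0(x)).$$
It contains $N'$ and $N''$. We show:

(a) *The map $N''\backslash N_1/N'\to Z^0(y)\backslash B_{x,y}/Z^0(x)$ is bijective.*

Let $z\in B_{x,y}$. By 1.2(a) for $Z(y)$ and for $Z(x)$, we can change $z$ within $[z]$ so that $zxz^{-1}\in xS$ and $z^{-1}yz\in yS$. Then $S$ and $zSz^{-1}$ are both maximal tori of $Z(zxz^{-1},y)$. After multiplying $z$ on the left by an element of $Z^0(zxz^{-1},y)$, we have $zSz^{-1}=S$. Thus $z\in N_1$, and the map is onto.

Now let $n_2=v'n_1v$ with $n_1,n_2\in N_1$, $v'\in Z^0(y)$, $v\in Z^0(x)$. Both $S$ and $v'Sv'^{-1}$ are maximal tori of $Z(n_2xn_2^{-1},y)$. Choose $g$ in the identity component of this group so that $gv'$ normalizes $S$. Since $gv'$ conjugates $n_1xn_1^{-1}$ to $n_2xn_2^{-1}$, it lies in $N''$. We have $n_2=(gv')n_1v_1$ with $v_1=vn_2^{-1}g^{-1}n_2\in Z^0(x)$. Hence $v_1\in N'$, and (a) follows.

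Replacing $x$ by $nxn^{-1}$, with $n\in N$, leaves $S,N,N''$ unchanged and replaces $N'$ by $nN'n^{-1}$. Thus $\omega(nxn^{-1},y)=|N''nN'/S|/|N/S|$. Summing over double cosets and using (a), we get
$$m(x,y)=[N:N_1]^{-1}.\tag{b}$$
The group $\Lambda\cap Z^0(x)$ is the intersection of $\Lambda$ with any maximal torus of $Z(x)$. By 1.2 it depends only on $xH^0$, and similarly for $y$. Hence $N$ and $N_1$ do not change as $(x,y)$ moves in $xS\times yS$. The lemma is proved.

**Theorem 1.8.** *Let $w$ be balanced; for example, $w=\omega$. There is a positive definite Hermitian form $\langle\,,\rangle$ on $\mathbb C[\Pi]$, invariant under $\mathcal F$ and $\Lambda\times\Lambda$, such that*
$$(v,v')=\langle\mathbf pv,\mathcal F\mathbf pv'\rangle\qquad(v,v'\in\mathbf V).$$
*Let $\mathbb C[\Pi]^\chi_{\chi'}$ be the subspace on which each $(\zeta,\zeta')\in\Lambda\times\Lambda$ acts by $\chi'(\zeta)^{-1}\chi(\zeta')^{-1}$. Then $\mathbf p$, followed by projection to this subspace, induces an isomorphism*
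$$\bar{\mathbf V}^\chi_{\chi'}\xrightarrow{\sim}\mathbb C[\Pi]^\chi_{\chi'}.$$

For a family $C=[x,y]$, let $s(C)$ be the order of the stabilizer in $H/H^0$ of an $H^0$-family in $C$. We make the families mutually orthogonal and set
$$\langle C,C\rangle=m(x,y)\,s(C)\,\frac{|\Lambda/(\Lambda\cap Z^0(x))|\;|\Lambda/(\Lambda\cap Z^0(y))|}{|\Lambda/(\Lambda\cap H^0)|}.\tag{a}$$
This is well defined, positive and invariant.

Now let $x,y\in\Sigma$ be arbitrary, and let $a\in A(x)$, $b\in A(y)$, $h\in H/H^0$. Let $X$ be the set of $z\in h$ with $z^{-1}yz\in a$ and $zxz^{-1}\in b$. If $X\ne\emptyset$, then $h$ carries the $H^0$-family of $(x,a)$ to that of $(b,y)$.

Conversely, suppose that it does. Choose semisimple $y_1\in a$ and $x_1\in b$. For some $z\in h$ we have $z^{-1}(x_1,y)z=(xs,y_1t)$, with $s,t$ in a maximal torus $S$ of $Z(x,y_1)$. Since $S\subset Z^0(x)$ and $zSz^{-1}\subset Z^0(y)$, we get $z\in X$.

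If $z_0\in X$, then $X=B_{z_0xz_0^{-1},y}\,z_0$. So the total weight of the double cosets in $X$ is the value of $m$ on $[x,a]$. If $[x,a]=[b,y]=C$, there are $s(C)$ components $h$ with $X\neq\emptyset$. If $[x,a]\ne[b,y]$, there are none. Summing over $a,b,h$ gives the formula for $(v,v')$.

Since $\mathbf p$ is onto, $\mathbf p(\mathbf V^\chi)$ is the whole $\chi^{-1}$-eigenspace of $1\times\Lambda$. Hence $\mathcal F\mathbf p(\mathbf V^{\chi'})$ is the $\chi'^{-1}$-eigenspace of $\Lambda\times1$. The last assertion follows, because $\langle\,,\rangle$ is definite. The theorem is proved.

**1.9.** We show:

(a) *The standard weight is balanced for the following groups and their direct products:*

1. *$H^0$ is a torus (possibly trivial);*
2. *$H=H^0\Lambda$ and $(H^0)_{der}$ is simply connected;*
3. *$|H/H^0\Lambda|=2$ and $H^0$ is semisimple and simply connected;*
4. *$H=PGL_2$.*

For the standard weight, $m$ does not involve $\Lambda$ and is multiplicative in direct products.

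In case 1 all pairs are adapted. The sets $A_{x,y}\cap H^0$, $B_{x,y}$, $Z^0(x)$, $Z^0(y)$ depend only on the automorphisms of $H^0$ induced by $x$ and $y$. Hence so does $m(x,y)$.

In cases 2 and 3 we have $B_{x,y}=A_{x,y}\cap H^0$, by 1.2(b). After interchanging $x,y$ and multiplying by $\Lambda$ if necessary, $y$ or $x^{-1}y$ lies in $Z(x)\cap H^0=Z^0(x)$. So it lies in a maximal torus $S$ of $Z(x)$. The torus $Z_{H^0}(S)$ then shows that $(x,y)$ is adapted. Thus $m=1$.

In case 4 the nonadapted pairs form one conjugacy class, which is a family, and $m>0$ on it. If $(x,y)$ is adapted, then $B_{x,y}$ consists of the $z$ for which $(zxz^{-1},y)$ is adapted, so $m=1$. This proves (a).

For finite $H$, both the standard and the canonical weight equal $1$.

## 2. Positive bases

**2.1.** In this section $w$ is balanced. A *positive basis* is a subset of $\mathfrak A^1_1$ which is a basis of $\bar{\mathbf V}^1_1$, and in which all elements of $\mathfrak A^1_1$ have coordinates in $\mathbb R_{\ge0}$.

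Let $\bar H=H/\Lambda$ and $\bar\Pi=\Pi/(\Lambda\times\Lambda)$. Here and in the Appendix, $[x,a]$ denotes an element of $\bar\Pi$. By 1.8 we can identify $\bar{\mathbf V}^1_1=\mathbb C[\bar\Pi]$ so that
$$(x,\sigma)_1=|\bar Z(x)|^{-1}\sum_{a\in\bar Z(x)}\sigma(a)[x,a].$$

Let $D$ be a component of $\bar H$. We write $x\in D$ if $x\in\Sigma$ has image in $D$. Let $\bar\Pi_D$ be the set of $[x,a]$ with $x\in D$. As $D$ runs over the components up to conjugacy, these sets partition $\bar\Pi$. So positive bases can be studied for each $D$ separately.

We call $x\in D$ *dominant* if for each $x'\in D$ there is an injective homomorphism $\iota:\bar Z(x')\to\bar Z(x)$ with $[x',a]=[x,\iota(a)]$ for all $a$. The *fibres* of $x$ are the fibres of the map $\bar Z(x)\to\bar\Pi_D$, $a\mapsto[x,a]$. We show:

(a) *Assume that $x$ is dominant and that its fibres are the orbits of a group $\Gamma$ of automorphisms of $\bar Z(x)$. Then $D$ has a positive basis. It is unique unless some $\operatorname{Ind}_{\bar Z(x')}^{\bar Z(x)}\sigma'$, with $\sigma'$ irreducible, is reducible and has all its constituents in one $\Gamma$-orbit.*

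The space $\mathbb C[\bar\Pi_D]$ is the space of $\Gamma$-coinvariants of the class functions on $\bar Z(x)$. So the $(x,\sigma)_1$, with $\sigma$ taken modulo $\Gamma$, form a basis. It is positive, because $(x',\sigma')_1=(x,\operatorname{Ind}\sigma')_1$. Any other positive basis consists of positive multiples of these vectors, and (a) follows.

In particular, uniqueness holds in each of these cases: $H$ is finite; $|\bar Z(x)|$ divides $6$; $\bar Z(x)$ is abelian and the fibres are points.

**2.2.** We next give two obstructions.

(a) *If $D$ has a positive basis, then $\bar Z(x_0)\to\bar\Pi_D$ is onto for some $x_0\in D$.*

The element $e=[x,1]$ is independent of $x\in D$. View functions $f$ on $\bar\Pi_D$ as linear forms. Then $f$ is $\ge0$ on all $(x,\sigma)_1$ exactly when each function $a\mapsto f([x,a])$ is a nonnegative combination of irreducible characters. If the constant function $1$ is a sum $f+f'$ of two such functions, then $f$ is constant on each $\bar Z(x)$, with value $f(e)$. So $1$ spans an extremal ray of the dual cone.

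Hence $1$ is nonzero on just one basis element $b_0$. Its value on $(x,\sigma)_1$ is $1$ if $\sigma$ is trivial and $0$ otherwise. Thus $b_0=(x_0,1)_1$ for some $x_0$, and every $(x,1)_1-b_0$ has nonnegative coordinates.

Suppose that $[x',a']$ is not in the image of $\bar Z(x_0)$. Then neither is $[x',a'^{-1}]$; let $X$ consist of these elements. Let $M>0$ be the maximum over $x\in D$ of $|\{a;\ [x,a]\in X\}|$, attained at $x_1$. The function $f=M1_{\{e\}}-1_X$ is real and $\ge0$ on every $(x,\sigma)_1$, since $|\sigma(a)|\le\sigma(1)$. But $f((x_1,1)_1)=0<f(b_0)$. This contradiction proves (a).

(b) *Let $x$ be dominant, with $\bar Z(x)$ abelian. Let $X$ be the union of the one-point fibres. If $X$ contains $1$, generates $\bar Z(x)$, and is not all of $\bar Z(x)$, then $D$ has no positive basis.*

The vectors $(\sigma(a))_{a\in X}$ are distinct, have the same length, and have coordinate $1$ at $a=1$. So none is a nonnegative combination of the others. The cone spanned by the $(x,\sigma)_1$ therefore has $|\bar Z(x)|>|\bar\Pi_D|$ extremal rays. Since $x$ is dominant, this cone contains all $(x',\sigma')_1$ with $x'\in D$. This proves (b).

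**2.3.** Let $\tilde D$ be the universal cover of $D$. Let $\tilde H_D$ be the Lie group of pairs $(g,\tilde g)$, where $g\in\bar H$ normalizes $D$ and $\tilde g$ is a lift of $\operatorname{Ad}g$ to $\tilde D$. We set $\Gamma_D=\pi_0(\tilde H_D)$. The homotopy sequence gives
$$1\to P_D\to\Gamma_D\to Z_{\pi_0(\bar H)}(D)\to1,$$
where $P_D$ is the group of coinvariants of $D$ on $\pi_1(\bar H^0)$.

In this subsection, elements, centralizers and families are taken in $\bar H$. If $d\in\tilde D$ lies over a semisimple element $x$, its stabilizer in $\tilde H_D$ is isomorphic to $Z(x)$. This gives a homomorphism $j_d:A(x)\to\Gamma_D$. We show:

(a) *Each $j_d$ is injective. Every finite subgroup of $\Gamma_D$ lies in the image of some $j_d$.*

(b) *Two commuting semisimple pairs $(x,y)$, $(x',y')$ with $x,x'\in D$ are in the same family (resp. $\bar H^0$-family) if and only if $j_d(y)$ and $j_{d'}(y')$ are conjugate under $\Gamma_D$ (resp. $P_D$).*

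The identity component of $\tilde H_D$ is the image of the universal cover of $\bar H^0$. That cover is the product of a simply connected semisimple group and a vector group. The stabilizer of $d$ in it is the fixed point group of $\operatorname{Ad}x$, which is connected by 1.2(b). Hence $j_d$ is injective. The "only if" part of (b) follows by continuity along $xS\times yS$.

Let $U$ be a maximal compact subgroup of $\bar H$, with a bi-invariant metric. By 1.3(a) we may assume that $x,x'\in U$. Then $Z_U(x)$ meets every component of $Z(x)$. Replacing $\bar H,D$ by $U,D\cap U$ does not change $\Gamma_D$.

Let $\mathcal A$ be the quotient of the universal cover of $D\cap U$ by the universal cover of $U^0$. In a simply connected compact group, the twisted conjugacy classes meet a flat torus orthogonally and are parametrized by a closed alcove in its Lie algebra; see [Me, §2]. Hence $\mathcal A$, with the quotient metric, is the product of an alcove and a Euclidean space. The group $\Gamma_D$ acts on this convex set by isometries, hence affinely. The stabilizer of the image of $d$ is the image of $j_d$. A finite subgroup fixes the barycentre of an orbit, which proves (a).

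For $\gamma\in\Gamma_D$, each point of the convex set $\mathcal A^\gamma$ determines the $\bar H^0$-family of $(x,j_d^{-1}(\gamma))$. To prove (b) it is enough to show that this family is locally constant. By the slice theorem, nearby points of $\mathcal A$ are represented by $x'=x\exp X$, with $X\in\operatorname{Lie}Z_U(x)$ small and $Z_U(x')=Z_U(x)\cap Z_U(X)$. Any $y\in Z_U(x')$ fixes the path $x\exp(tX)$. So $j_d(y)=j_{d'}(y)$, where $d'$ is the end of the lifted path, and $x'\in xZ^0(y)$. By 1.5, $(x,y)$ and $(x',y)$ lie in the same $\bar H^0$-family. This proves (b).

**2.4.** We return to $H$. Lift $\tilde D\to\bar H$ to a map $f:\tilde D\to H$. The element $gf(d)g^{-1}f(\tilde gd)^{-1}$ of $\Lambda$ is independent of $d$. It defines a homomorphism $\Gamma_D\to\Lambda$ which takes $j_d(y)$ to the commutator of lifts of $y$ and $x$. Let $\Gamma'_D$ be its kernel.

The set $\bar\Pi$ is the set of families in $\bar H$ whose members lift to commuting pairs. So 2.3 identifies $\bar\Pi_D$ with the set of $\Gamma_D$-classes of elements of finite order in $\Gamma'_D$. The groups $\bar Z(x)$ become finite subgroups of $\Gamma'_D$, and every finite subgroup lies in one of them. From 2.1(a) we deduce:

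(a) *If $H^0$ is semisimple, then $\Gamma_D$ is finite and $D$ has a positive basis.*

(b) *If $D$ generates its centralizer in $\pi_0(\bar H)$, then $\Gamma_D$ is abelian and $D$ has a unique positive basis.*

In (b), $\Gamma_D$ is abelian because $P_D$ is central with cyclic quotient. In both cases a dominant $x$ is obtained by taking $\bar Z(x)$ to be the torsion subgroup of $\Gamma'_D$.

For $D=\bar H^0$, the homomorphism $j_d$ over $x=1$ splits the sequence in 2.3, and
$$\Gamma_D=\pi_1(\bar H^0)\rtimes\pi_0(\bar H),\qquad \Gamma'_D=\pi_1(H^0)\rtimes\pi_0(\bar H).\tag{c}$$

**Proposition 2.5.** *Assume that $H^0$ is semisimple and $\Lambda=1$. Let $\nu(x,y)$ be the number of $H^0$-families in $xH^0\times yH^0$. For the weight $\nu\omega$ there is a positive basis indexed by $\bigsqcup_D\operatorname{Irr}\Gamma_D$, with $D$ taken up to conjugacy. In this basis the matrix of the pairing is unitary with square $1$.*

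By 1.7(b) we have $m=\nu$, so the weight is balanced. Let $C$ be the family corresponding to $\gamma\in\Gamma_D$. By 2.3(b), $\nu$ is the number of $P_D$-classes in $\gamma P_D$, which is $|Z_{P_D}(\gamma)|$. Also $s(C)=|Z_{\Gamma_D}(\gamma)/Z_{P_D}(\gamma)|$. So 1.8(a) gives $\langle C,C\rangle=|Z_{\Gamma_D}(\gamma)|$. By orthogonality of characters, the basis of 2.1(a) is orthonormal for $\langle\,,\rangle$. Since $\mathcal F$ is a unitary involution, the proposition follows.

## 3. Characters

**3.1.** Let $G$ be a split simple adjoint group over $\mathbb F_q$, let $K_0=\mathbb F_q((t))$, and let $\mathcal G$ be the dual group. Fix a unipotent element $u\in\mathcal G$. From now on $H$ is a Levi factor of $Z_{\mathcal G}(u)$ and $\Lambda=\mathcal Z_{\mathcal G}$.

We assume that the characteristic $p$ is large, so that characters of $G(K_0)$ are locally integrable ([CGH], [Ts]). Our statements about (A) hold for every $p$ if characters are read as distributions on the set of compact elements.

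For a basis element $(x,\sigma)$ of $\mathbf V^1$, let $\hat R_{x,\sigma}$ be the standard unipotent representation with parameter $(xu,\sigma)$. We use the parametrization of [L3], in the form given in [So]. Let $\operatorname{ch}(x,\sigma)$ be the character of $\hat R_{x,\sigma}$ on the compact regular semisimple elements.

Each $\zeta\in\Lambda$ defines a character $\psi_\zeta$ of $G(K_0)$, trivial on parahoric subgroups. For $\xi\in\hat\Lambda$, let ${}^\xi G$ be the coset on which $\psi_\zeta=\xi(\zeta)^{-1}$ for all $\zeta$.

Let $\Delta:\mathbf V^1\to\mathbf V^1$ multiply $(x,\sigma)$ by the sign defined in [L6, 2.1]. This sign depends only on the associated cuspidal unipotent representation of a finite reductive group, and is $1$ in classical types. In particular it is constant on Bernstein components and unchanged by twisting with $\psi_\zeta$. Let $\phi^\xi_{x,\sigma}$ be the restriction of $\operatorname{ch}\Delta(x,\sigma)$ to ${}^\xi G$.

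For a given weight we consider three statements. For the standard weight they form [L6, Conjecture 2.2].

(A) *For each $\xi$, the assignment $(x,\sigma)_\xi\mapsto\phi^\xi_{x,\sigma}$ defines an isomorphism $\Theta_\xi$ of $\bar{\mathbf V}^1_\xi$ onto the span of the $\phi^\xi_{x,\sigma}$.*

(B) *There is a unique positive basis $\mathfrak B$.*

(C) *$\Theta_1\big(\sum_{b\in\mathfrak B}(b,(x,\sigma)_1)\,b\big)$ is a nonzero multiple of the almost character $\mathbf t_{x,\sigma}$ of [L5].*

For $\mathcal G=Sp_N$ (resp. $Spin_N$), let $m_1,\dots,m_k$ be the nonzero multiplicities of the even (resp. odd) Jordan block sizes of $u$, in any order.

**Theorem 3.2.** *For the canonical weight, or any balanced weight, (A) holds for all $\mathcal G$ and $u$. Statement (B) holds except in the following cases, in which no positive basis exists.*

1. *$\mathcal G=Sp_N$, some $m_i$ equals $2$, and $k\ge2$.*
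2. *$\mathcal G=Spin_N$, some $m_i$ equals $2$, and up to order $(m_1,\dots,m_k)$ is none of $(2)$, $(2,1)$, $(2,1,1)$, $(2,2,2)$, $(2,2r)$ with $r\ge1$.*
3. *$\mathcal G$ has type $E_7$ and $u$ has type $A_4+A_1$.*
4. *$\mathcal G$ has type $E_8$ and $u$ has type $A_3+A_2$, $A_4+A_1$, $A_4+2A_1$, $D_5+A_2$, $D_7(a_2)$, $E_6(a_1)+A_1$ or $D_7(a_1)$.*

We prove (A) in 3.5, after preparations in 3.3 and 3.4. The assertion on (B) is proved in the Appendix.

Once (A) holds, (B) is a property of the functions $\phi^1_{x,\sigma}$ alone. So in cases 1–4 no pairing satisfies both (A) and (B).

**3.3.** Let $M$ be a Levi subgroup of $G$, with dual $\mathcal M\subset\mathcal G$. Its standard unipotent representations $\hat R^M_{g,\rho}$ are indexed by the conjugacy classes of pairs $g\in\mathcal M$, $\rho\in\operatorname{Irr}\pi_0(Z_{\mathcal M}(g)/\Lambda)$. They form a basis of the Grothendieck group of unipotent representations. Let $i_M^G$ denote normalized parabolic induction. In Grothendieck groups we have:

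(a) *$\hat R^M_{zg,\rho}=\hat R^M_{g,\rho}\otimes\psi_z$ for $z\in\mathcal Z_{\mathcal M}$, where $\psi_z$ is the character attached to $z$. The $\psi_z$ with $z\in\mathcal Z^0_{\mathcal M}$ are the unramified characters.*

(b) *$i_M^G\hat R^M_{g,\rho}=\sum_\sigma[\sigma:\rho]\,\hat R^G_{g,\sigma}$, where $[\sigma:\rho]$ is the multiplicity of $\rho$ in the restriction of $\sigma$.*

These follow from [So, Theorem 1(b),(h),(i)]. There (b) is stated for bounded parameters. In general, let $g_h$ be the hyperbolic part of the semisimple part of $g$, and let $L$ be dual to $Z_{\mathcal G}(g_h)$. The standard representations in (b) are induced from $\psi_{g_h}$-twists of tempered representations of $L\cap M$ and of $L$. So (b) follows from the bounded case for $L\cap M\subset L$ and transitivity of induction.

We also use the rigid trace Paley–Wiener theorem of [CH]:

(c) *Let $\ell$ be a linear form on the Grothendieck group of $G(K_0)$, supported on finitely many Bernstein components. Assume that $\ell(i_M^G(\pi\otimes\psi))$ is independent of the unramified character $\psi$, for all $M$ and $\pi$. Then $\ell$ is the trace of a test function supported on compact elements.*

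**3.4.** We show:

(a) *For $v\in\mathbf V^1$, the conditions $\mathbf p(v)=0$, $\operatorname{ch}(v)=0$ and $\operatorname{ch}(\Delta v)=0$ are equivalent.*

For $(x,y)\in Y$ let
$$\Phi(x,y)=\sum_{\sigma\in\operatorname{Irr}\bar Z(x)}\overline{\sigma(y)}\operatorname{ch}(x,\sigma).$$
Let $S$ be a maximal torus of $Z(x,y)$, and let $\mathcal M=Z_{\mathcal G}(S)$. By 3.3(b), $\Phi(x,y)$ is the character of $i_M^G\sum_\rho\overline{\rho(y)}\hat R^M_{xu,\rho}$ on compact elements. Replacing $(x,y)$ by $(xs,yt)$, with $s,t\in S$, twists the inducing representations by the unramified character $\psi_s$. This does not change the restriction of the induced representation to any compact open subgroup. So $\Phi$ is constant on families. By orthogonality of characters, $\operatorname{ch}=\Phi\circ\mathbf p$ on $\mathbf V^1$. Thus $\mathbf p(v)=0$ implies $\operatorname{ch}(v)=0$.

Conversely, define a linear map $P$ on the Grothendieck group of $G(K_0)$ by $P(\hat R_{x,\sigma})=\mathbf p(x,\sigma)$. Let it vanish on the standard representations attached to other unipotent classes, and on the nonunipotent components.

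Consider a pair $(\mathcal M,g)$ such that the unipotent part of $g$ is conjugate to $u$. After conjugation, $g=xu$ with $x\in\Sigma$ and $\mathcal Z^0_{\mathcal M}\subset Z(x)$. Let $y_1,\dots,y_n$ be semisimple representatives of the components of $Z(x)\cap\mathcal M$. By 3.3(b) and Frobenius reciprocity, for $z\in\mathcal Z^0_{\mathcal M}$ we have
$$P(i_M^G\hat R^M_{zg,\rho})=n^{-1}\sum_i\rho(y_i)[zx,y_i].$$
This is independent of $z$, because $z\in Z^0(y_i)$.

Hence 3.3(c) applies to each coordinate of $P$. It still applies after each Bernstein component is multiplied by its sign. So $\operatorname{ch}(v)=0$ implies both $\mathbf p(v)=0$ and $\mathbf p(\Delta v)=0$. Since $\Delta^2=1$, (a) follows.

**3.5.** We now prove (A). Define $e_\xi:\mathbf V^1\to\mathbf V^1$ by
$$e_\xi(x,\sigma)=|\Lambda|^{-1}\sum_{\zeta\in\Lambda}\xi(\zeta)(\zeta x,\sigma).$$
It commutes with $\Delta$. By 3.3(a), $\operatorname{ch}(\Delta e_\xi v)$ equals $\operatorname{ch}(\Delta v)$ on ${}^\xi G$ and vanishes elsewhere. By 3.4(a), $\operatorname{ch}(\Delta v)$ therefore vanishes on ${}^\xi G$ if and only if $\mathbf p(e_\xi v)=0$.

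Now $\mathbf p(e_\xi v)$ is the projection of $\mathbf p(v)$ to $\mathbb C[\Pi]^1_\xi$. By 1.8, it vanishes exactly when $v$ has image $0$ in $\bar{\mathbf V}^1_\xi$. This proves (A).

## 4. Counterexamples

**Theorem 4.1.** (a) *For the standard weight, (A) and (B) both hold for all $u\in\mathcal G$ if and only if $\mathcal G$ has type $A_n,B_2,B_3,C_3,D_4,G_2,F_4$ or $E_6$.*

(b) *If $\mathcal G=Sp_{10}$ and $u$ has Jordan type $(2^5)$, then (A) fails for every weight function $\kappa$.*

(c) *If $\mathcal G=Sp_8$ and $u$ has type $(4,2,2)$, then for the standard weight (A) holds and (B) fails.*

(d) *If $\mathcal G=Spin_9$ and $u$ has type $(5,3,1)$, then for the standard weight (A) and (B) hold and (C) fails.*

In (c) we have $H=O_2\times O_1$, so the assertion follows from 1.9(a) and 3.2. We prove (b) in 4.2, (a) in 4.3 and 4.4, and (d) in 4.5. We use the description of families in orthogonal groups given in A.2, and write $r_e$ for the reflection in a unit vector $e$.

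**4.2.** In (b) we have $H=O_5=SO_5\times\Lambda$, and $\bar\Pi$ has two elements. If $x\in SO_5$ has eigenvalue $-1$, then $\bar Z(x)$ has order $2$; let $\epsilon$ be its nontrivial character. We set $v_x^\pm=(x,1)\pm(x,\epsilon)$.

Assume (A). By 3.5, the images $v^\pm$ of $v_x^\pm$ in $\bar{\mathbf V}^1_1$ are independent of $x$ and form a basis.

For two such elements $x,y$, let $n_+$ be the number of $[z]\subset A_{x,y}\cap H^0$ with $[zxz^{-1},y]=[1,1]$, and let $n_-$ be the number of the others. From the definition,
$$(v_x^+,v_y^-)=0,\qquad(v_x^\pm,v_y^\pm)=\tfrac12\,n_\pm\sum_{h\in H/H^0}\kappa(x,y,h).$$
The form on $\bar{\mathbf V}^1_1$ is nondegenerate. Hence $n_-/n_+$ is independent of $x$ and $y$.

Take $y=-r_e$. By $z\mapsto z^{-1}e$, we see that $n_\pm$ is the number of $Z^0(x)$-orbits on the unit vectors in the $(\pm1)$-eigenspace of $x$. Therefore
$$(n_+,n_-)=(2,1)\ \text{ for }x=\operatorname{diag}(1,-1,-1,-1,-1),$$
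$$(n_+,n_-)=(1,1)\ \text{ for }x=\operatorname{diag}(1,1,1,-1,-1).$$
This contradiction proves 4.1(b).

*Remark.* The same count for two involutions of $SO_3=PGL_2$ gives three double cosets; two of the four listed in [L6, 1.12] coincide. By 1.7(b) and 1.8(a), the matrices displayed there are those of the canonical weight.

**4.3.** We show:

(a) *If $\mathcal G=Spin_{m+6}$, with $m\ge4$ even, and $u$ has type $(3,3,1^m)$, then (A) fails for the standard weight.*

Here $H$ is a double cover of $S(O_2\times O_m)$, with kernel $\{1,c\}$. Let $\xi$ be the character of $\Lambda$ with kernel $\{1,c\}$. Let $x$ be a lift of $(r_e,r_f)$. Then $c\in Z^0(x)=Spin_{m-1}$ and $A(x)=\{\pm1,\pm x\}$.

Let $v=(x,1)-(x,\epsilon)$, where $\epsilon(\pm x)=-1$. We have $\mathbf p(v)=\frac12([x,x]+[x,-x])$. By A.2 this vector is fixed by $\Lambda\times1$. Hence $\phi^\xi_{x,1}=\phi^\xi_{x,\epsilon}$, by 3.5.

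Let $\tau$ be the character of $A(x)$ with $\tau(\pm x)=\pm1$, so that $(x,\tau)\in\mathbf V^\xi$. The double cosets in $A_{x,x}\cap H^0$ correspond to the $SO_{m-1}$-orbits of pairs of unit vectors $(ze,zf)$ of two kinds:

- $ze=\pm e$ and $zf=\pm f$. There are four orbits, and $\tau(zxz^{-1})=1$.
- $ze\perp e$ and $zf\perp f$. There are two orbits, and $\tau(zxz^{-1})=-1$.

In the mixed cases the lifts do not commute. The other component of $H$ gives the same contribution, by $z\mapsto zx$. So $(v,(x,\tau))$ is a positive multiple of $4-2$. Thus $(x,1)_\xi\ne(x,\epsilon)_\xi$, proving (a).

**4.4.** By 3.2, (A) and (B) cannot both hold for all $u$ in types $E_7$ and $E_8$. The same is true in types $C_n$ and $B_n$ with $n\ge4$: take $u$ of type $(4,2,2,1^{2n-8})$ and $(3,3,1^{2n-5})$ respectively. Type $D_n$ with $n\ge5$ is excluded by 4.3.

In the remaining types, the descriptions in [L6, Appendix] and [Ca, 13.1] show that $H$ is always covered by 1.9(a):

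- For $Sp_4$ and $Sp_6$, $H$ is a product of symplectic groups and copies of $O_1$, $O_2$ and $O_3=PGL_2\times\{\pm1\}$.
- For two classes in $F_4$, $H$ is $PGL_2$ or $PGL_2\times SL_2$.
- In all other cases $H$ satisfies condition 1, 2 or 3 of 1.9(a).

So the standard weight is balanced. None of the exceptions in 3.2 occurs in these types, and 4.1(a) follows.

**4.5.** In (d), $H$ is nonabelian of order $8$ with centre $\Lambda$, by [L6, A.6]. So (A) and (B) hold, by 3.2.

We have $\bar Z(1)=\bar H=(\mathbb Z/2)^2$, and $|\bar Z(y)|=2$ for $y\notin\Lambda$. The basis $\mathfrak B$ consists of the ten elements $(y,\tau)_1$ with $y\in\bar H$ and $\tau\in\operatorname{Irr}\bar Z(y)$.

By [L2, §13] there is a character $\sigma$ of $\bar H$ such that $(u,\sigma)$ is a cuspidal pair of $SO_9$. From the definition, $((y,\tau),(1,\sigma))=\sigma(y)/|\bar Z(y)|$. So (C) asserts that $\mathbf t_{1,\sigma}$ is a nonzero multiple of
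$$f=\tfrac14\sum_\tau\phi^1_{1,\tau}+\tfrac12\sum_{y\ne1}\sigma(y)\sum_\tau\phi^1_{y,\tau}.$$

Let $T$ be a split maximal torus of $G$. Let $I$ be an Iwahori subgroup attached to an alcove of its apartment, with pro-unipotent radical $I^+$. Choose $\gamma\in T(\mathbb F_q)$ on which no root is trivial. Every element of the compact open set $\gamma I^+$ is $I^+$-conjugate into $\gamma(T(K_0)\cap I^+)$, so it is compact and regular semisimple. We show:

(a) *The mean value of $f$ on $\gamma I^+$ is nonzero.*

For a unipotent representation $\pi$ we have $\pi^{I^+}=\pi^I$. So the mean value of its character is $\operatorname{tr}(\gamma,\pi^{I^+})=\dim\pi^I$.

Let $\mathcal B_u$ be the Springer fibre. By [KL], $\sum_\tau\dim\hat R^I_{y,\tau}$ is the dimension of the homology of the fixed point set of a one-dimensional torus on $\mathcal B_u^y$, and this homology lies in even degrees. The dimension is therefore the Euler characteristic of $\mathcal B^y_u$, which is $\ell(y)=\operatorname{tr}(y,H^*(\mathcal B_u))$.

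A cuspidal $\sigma$ does not occur in $H^*(\mathcal B_u)$, so $\sum_y\sigma(y)\ell(y)=0$. The mean value of $f$ is thus $\frac14\ell(1)-\frac12\ell(1)\ne0$. This proves (a). Next we show:

(b) *$\mathbf t_{1,\sigma}$ vanishes on $\gamma I^+$.*

In [L5, §3] an almost character is attached to a parahoric subgroup $P$ and a cuspidal character sheaf on its reductive quotient. Its value at $g$ is a trace on spaces formed from the homology of the set of cosets $hP$ such that $h^{-1}gh\in P$ projects into the support of the sheaf.

For our cuspidal pair, the affine Weyl group of [L5, 2.5] is trivial, so $P$ is not an Iwahori subgroup. The support of the sheaf consists of elements with isolated semisimple part. Hence it contains no regular semisimple element.

On the other hand, the fixed point set of $g\in\gamma(T(K_0)\cap I^+)$ in the building is the apartment of $T$. So $g$ has regular semisimple image in the reductive quotient of each parahoric subgroup containing it. The set of cosets above is therefore empty, and (b) follows.

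Together, (a) and (b) prove 4.1(d). Note that $\Theta_1(\mathcal F(1,\sigma)_1)$ is obtained from $f$ by replacing $\frac12$ with $\frac14$, and does have mean value $0$. This agrees with the expectation in [ACR1] that almost characters are obtained from the interchange $\mathcal F$.

## Appendix

**A.1.** We prove the assertion on (B) in Theorem 3.2. If $\mathcal G=SL_N$, then $\bar H$ is connected and 2.4(b) applies.

**A.2.** Let $\mathcal G$ be $Sp_N$ or $Spin_N$. Let $R=\prod_{i=1}^kO(E_i)$, with $\dim E_i=m_i$, and let $R^+$ be its subgroup of determinant $1$. By [L6, A.3, A.9], $H$ is $R$ in the symplectic case and a double cover of $R^+$ in the spin case, apart from symplectic factors. These factors affect neither $\bar Z(x)$ nor $\bar\Pi$, and we omit them. The image of $\Lambda$ in $R$ is $\{\pm1\}$, except for $Spin_N$ with $N$ odd, where it is trivial.

For semisimple $x\in R$, let $E_i^\pm$ be its $(\pm1)$-eigenspaces in $E_i$. For $y\in Z_R(x)$ we set
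$$J(x)=\{(i,s);\ E_i^s\ne0\},\qquad J(x,y)=\{(i,s);\ \det(y|E^s_i)=-1\},$$
where $s=\pm$. The map $y\mapsto J(x,y)$ identifies $\pi_0Z_R(x)$ with the group of subsets of $J(x)$.

The family of $(x,y)$ in $R$, or in $R^+$, is determined by, and determines, the signs $\delta_i=\det(x|E_i)$ and the set $J(x,y)$. Indeed, these data amount to the parities of the dimensions of the four joint eigenspaces with eigenvalues $(\pm1,\pm1)$ in each $E_i$, and these parities are constant in a family. Conversely, $E_i$ is an orthogonal sum of planes on which $x,y$ act through $SO_2$, and of at most four lines with distinct joint eigenvalues. Within the family we can make $x,y$ trivial on the planes. The resulting pair is determined up to conjugacy by the parities. It commutes with a reflection, so conjugacy under $R$ and under $R^+$ agree.

In the symplectic case we call every set $J$ *admissible*. In the spin case we call $J$ admissible if it has an even number of elements of each sign. This says that $\det y=1$ and that $y$ has determinant $1$ on the $(-1)$-eigenspace of $x$. The latter is the condition for the lifts of $x,y$ to commute.

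Represent $D$ by a sign vector $\delta$. Let $-J$ be obtained from $J$ by changing all signs. Multiplying $x$ by $-1$ replaces $J$ by $-J$, and preserves $\delta$ exactly when all $m_i$ are even. We obtain:

(a) *$\bar Z(x)$ is the group of admissible subsets of $J(x)$, taken modulo $J_0=J(x,-1)$ if $-1$ is in the image of $\Lambda$. With the same convention, $[x,J]=[x',J']$ if and only if $J=J'$, or all $m_i$ are even and $J=-J'$.*

We call $i$ *free* if $m_i=2$ and $\delta_i=1$. In that case $J(x)$ can contain either one of $(i,+),(i,-)$, but not both. The set $J_0$ depends only on $\delta$ and involves no free index. For an index which is not free, all the possible pairs $(i,s)$ can be made to occur in a single $J(x)$.

Suppose that there is no free index. Then an $x$ with maximal $J(x)$ is dominant, and 2.1(a) applies with $\Gamma$ trivial or generated by $J\mapsto-J$. Uniqueness could fail only in the second case, and only if some $\bar Z(x')$ were a $\Gamma$-stable subgroup of index $2$. Such a subgroup would avoid both $(i,+)$ and $(i,-)$ for some $i$, and would then have index at least $4$. So $D$ has a unique positive basis. In particular, (B) holds if no $m_i$ equals $2$.

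**A.3.** Assume that $m_1=2$ and that some $m_i$ is odd. Suppose that, for some $\delta$ with $\delta_1=1$, each of $(1,+)$ and $(1,-)$ occurs in an admissible set. Then no single $x$ meets all of $\bar\Pi_D$, and by 2.2(a) there is no positive basis. This happens in the following cases:

- in the symplectic case, with all $\delta_i=1$;
- in the spin case if $m_i\ge2$ for some $i>1$, with all $\delta_i=1$;
- in the spin case if $m_2=m_3=m_4=1$, with $\delta_2=\delta_3=-1$ and the other $\delta_i=1$.

There remain the spin cases $(2,1)$ and $(2,1,1)$. There only $D=\bar H^0$ has a free index, $x=1$ is dominant, and its fibres are points. So (B) holds.

**A.4.** Assume that $m_1=2$ and that all $m_i$ are even. Suppose first that $k=1$ in the symplectic case, or $k\le2$ in the spin case. Then only $D=\bar H^0$ has a free index, $x=1$ is dominant, and $|\bar\Pi_D|=|\bar Z(1)|\le2$. So (B) holds.

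For larger $k$, take all $\delta_i=1$, so that $J_0=\emptyset$.

Suppose that $1$ is the only free index. An $x$ for which $J(x)$ omits only $(1,-)$ is dominant. The empty set and the admissible sets containing $(1,+)$ are one-point fibres, and they generate $\bar Z(x)$. The set $\{(2,+)\}$ in the symplectic case, or $\{(2,+),(3,+)\}$ in the spin case, is not a one-point fibre. By 2.2(b) there is no positive basis.

Suppose that $m_1=m_2=2$. The set $\{(1,+),(2,+)\}$ is admissible. Except in the spin case $(2,2,2)$, some admissible set also contains $(1,+)$ and $(2,-)$. In the spin case we adjoin $(3,+),(3,-)$ if $m_3\ge4$, or $(3,+),(4,-)$ if $k\ge4$. No single $x$ meets both classes, so by 2.2(a) there is no positive basis.

Finally, consider the spin case $(2,2,2)$. For $\delta=(1,1,1)$, the element $x=1$ is dominant and its fibres are points. For $\delta=(1,-1,-1)$, an $x$ which is trivial on $E_1$ is dominant. Its fibres are again points, because $\{(2,+),(3,+)\}$ and $\{(2,-),(3,-)\}$ agree modulo $J_0$. So (B) holds.

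**A.5.** Let $\mathcal G$ be exceptional. We use the tables of the type of $H^0$ and of $\pi_0(\bar H)$ in [Ca, 13.1]. If $H$ is finite, (B) holds by 2.4(a) and 2.1. Otherwise $\pi_0(\bar H)$ is $1$, $S_2$ or $S_3$. By 2.4(b) we need only consider $D=\bar H^0$ with $\bar H$ disconnected, and we can use 2.4(c).

If $H^0$ is semisimple, then in these cases it is simply connected, except for $H=PGL_3\rtimes\mathbb Z/2$; see [L6, A.11]. So $|\Gamma'_D|$ divides $6$, and (B) holds.

The remaining classes are $D_4(a_1)$ in $E_6$, six classes in $E_7$, and the seven classes in $E_8$ listed in 3.2. Let $S$ be a maximal torus of $H$, and let $L=Z_{\mathcal G}(S)$ be the Bala–Carter Levi subgroup. We take $H$ to be the centralizer of a homomorphism $SL_2\to L$ attached to $u$. An element of $N_{\mathcal G}(L)$ which preserves the $L$-class of $u$ can be moved into $H$ by multiplying it by an element of $L$.

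*Type $E_6$.* Here $H^0=S=\mathcal Z_L$ has dimension $2$ and contains $\Lambda$. The class $D_4(a_1)$ is stable under all automorphisms of $L$. So $\pi_0(\bar H)=S_3$ acts on $S$ as $N_{\mathcal G}(L)/L$, that is, by its reflection representation.

The lattice $\pi_1(H^0)$ has index $3$ in $\pi_1(\bar H^0)$, and $S_3$ acts trivially on the quotient. So these are the root and weight lattices of type $A_2$. Thus $\Gamma'_D$ is the affine Weyl group and $\Gamma_D$ is the extended affine Weyl group. Every finite subgroup of $\Gamma'_D$ is $\Gamma_D$-conjugate into $S_3$, and distinct classes of $S_3$ remain distinct in $\Gamma_D$. By 2.1(a), (B) holds.

In the remaining cases $\pi_0(\bar H)$ has order $2$. The element $-1$ of the Weyl group normalizes $L$ and preserves its unipotent classes. So some element of $H$ inverts $S$, and the nontrivial component of $\bar H$ inverts $\mathcal Z^0_{H^0}$.

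*Type $E_8$.* In all seven cases $\mathcal Z^0_{H^0}$ has dimension $1$. So $\Gamma'_D=\Gamma_D$ maps onto $\mathbb Z\rtimes\{\pm1\}$ with finite kernel. The two classes of reflections in this group lift to elements of finite order, and no finite subgroup meets both. By 2.2(a) there is no positive basis.

*Type $E_7$.* The classes and the types of $H^0$ are as follows, where $T_r$ is a torus of dimension $r$.

| $u$ | $A_2+A_1$ | $A_3+A_2$ | $A_4$ | $D_5(a_1)$ | $E_6(a_1)$ | $A_4+A_1$ |
|---|---|---|---|---|---|---|
| $H^0$ | $A_3T_1$ | $A_1T_1$ | $A_2T_1$ | $A_1T_1$ | $T_1$ | $T_2$ |

In Bourbaki's numbering, the weight lattice is generated by the roots and $\frac12(\alpha_2+\alpha_5+\alpha_7)$. In each case $L$ is conjugate to a standard Levi subgroup omitting $\alpha_2$ or $\alpha_7$. So $\mathcal Z_L$ is connected, and $\Lambda\subset H^0$.

Comparing types, we see that $(H^0)_{der}$ is generated by the root subgroups for the roots orthogonal to $L$. It is therefore the derived group of a Levi subgroup conjugate into $E_6$. So it is simply connected and meets $\Lambda$ trivially.

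It follows that $\Gamma_D=\mathbb Z^r\rtimes\{\pm1\}$ and $\Gamma'_D=P'\rtimes\{\pm1\}$, where $P'$ has index $2$ in $\mathbb Z^r$. Finite subgroups have order at most $2$, and $\Gamma'_D$ contains $2^{r-1}$ of the $\Gamma_D$-classes of involutions. If $r=1$, then (B) holds by 2.1(a). If $r=2$, there is no positive basis, by 2.2(a). This completes the proof of Theorem 3.2.

## References

[ACR1] A.-M. Aubert, D. Ciubotaru, B. Romano, *A nonabelian Fourier transform for tempered unipotent representations*, Compos. Math. 161 (2025).

[ACR2] A.-M. Aubert, D. Ciubotaru, B. Romano, *A nonabelian Fourier transform for tempered unipotent representations, II*, arXiv:2606.14485.

[BFM] A. Borel, R. Friedman, J. W. Morgan, *Almost commuting elements in compact Lie groups*, Mem. Amer. Math. Soc. 157 (2002).

[Ca] R. W. Carter, *Finite groups of Lie type: conjugacy classes and complex characters*, Wiley, 1985.

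[CGH] R. Cluckers, J. Gordon, I. Halupczok, *Local integrability results in harmonic analysis on reductive groups in large positive characteristic*, Ann. Sci. Éc. Norm. Supér. 47 (2014).

[CH] D. Ciubotaru, X. He, *Cocenters of $p$-adic groups, III: elliptic and rigid cocenters*, Peking Math. J. 4 (2021).

[KL] D. Kazhdan, G. Lusztig, *Proof of the Deligne–Langlands conjecture for Hecke algebras*, Invent. Math. 87 (1987).

[KmL] J.-L. Kim, G. Lusztig, *On the characters of unipotent representations of a semisimple $p$-adic group*, Represent. Theory 17 (2013).

[L1] G. Lusztig, *Unipotent representations of a finite Chevalley group of type $E_8$*, Quart. J. Math. 30 (1979).

[L2] G. Lusztig, *Intersection cohomology complexes on a reductive group*, Invent. Math. 75 (1984).

[L3] G. Lusztig, *Classification of unipotent representations of simple $p$-adic groups*, Int. Math. Res. Notices (1995).

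[L4] G. Lusztig, *Character sheaves on disconnected groups, I*, Represent. Theory 7 (2003).

[L5] G. Lusztig, *Unipotent almost characters of simple $p$-adic groups*, Astérisque 370 (2015); arXiv:1212.6540.

[L6] G. Lusztig, *Unipotent almost characters of simple $p$-adic groups, II*, Transform. Groups 19 (2014); arXiv:1303.5026.

[Me] E. Meinrenken, *Convexity for twisted conjugation*, Math. Res. Lett. 24 (2017).

[So] M. Solleveld, *A local Langlands correspondence for unipotent representations*, Amer. J. Math. 145 (2023).

[St] R. Steinberg, *Endomorphisms of linear algebraic groups*, Mem. Amer. Math. Soc. 80 (1968).

[Ts] C.-C. Tsai, *On local integrability results for $p$-adic reductive groups*, arXiv:2604.15079.
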